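# Sound and Complete Bisimulations for the Higher-Order π-Calculus with Passivation and Restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a calculus with passivation and name restriction, copying a running process also copies the restrictions inside it. The environmental bisimulations of Piérard and Sumii for this calculus were proved sound only for *simple* environments. We show that this condition cannot be dropped, and we define a bisimulation whose environments are located inside the tested processes. It has first-order labels and no clause that quantifies over processes or contexts. It characterises reduction-closed barbed equivalence, and also barbed congruence, for all closed processes, with no assumption of simplicity or image-finiteness. Moreover, a single test process, depending only on the free names, suffices to distinguish inequivalent processes. The main technical step uses passivation to give every copy of a recursive process its own private channels.

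## 1 Introduction

### 1.1 Background

Migration, checkpointing and recovery all stop a running computation and treat it as data. The higher-order π-calculus with passivation, HOπP [5], models them with located processes $a[P]$, which behave like $P$ but can at any moment be sent on the channel $a$. The receiver may discard $P$, resume it, or run several copies. In the last case the restrictions inside $P$ are copied too. A restriction leaves a location only when a message mentions its name, so the behaviour of a system depends on *where* each message was received.

The reference equivalence is reduction-closed barbed equivalence $\approx$ [2]. Its definition quantifies over all processes that could run in parallel, and one looks for a bisimulation that characterises it with fewer tests. Without passivation, normal bisimulations [9, 3] and environmental bisimulations [10] serve this purpose.

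For HOπP, Lenglet, Schmitt and Stefani [5] characterise barbed congruence by bisimulations that still quantify over contexts. In the weak case their completeness result assumes image-finiteness. They obtain a normal bisimulation for the calculus without restriction, and show that large classes of tests are insufficient when restriction is present.

Piérard and Sumii [7] define environmental bisimulations and prove them sound for $\approx$ when the environments are *simple*, that is, contain neither restrictions nor inputs that use the received term. They leave open whether this condition is needed, and conjecture that removing it requires new clauses.

Later sound and complete theories concern calculi with generative names, where a name that has been created is not duplicated with a location. These are the environmental bisimulations of [8] and the first-order symbolic bisimulation of Koutavas and Hennessy [4]. To our knowledge, no such theory was known for restriction.

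### 1.2 Our contribution

For the calculus of [7] we define *located bisimulations* and prove the following.

1. They are sound and complete for $\approx$ on all closed processes (Theorem 1) and also characterise barbed congruence (Theorem 2).
2. For each finite set $r$ of names there is one process $U_r$ such that, for all $P,Q$ with free names in $r$, we have $P\approx Q$ if and only if $P\mid U_r$ and $Q\mid U_r$ are barbed bisimilar. Hence $\approx$ coincides with barbed equivalence in the sense of Milner and Sangiorgi [6], without image-finiteness.
3. The soundness theorem of [7] becomes false if the word "simple" is deleted (Example 1).

**Overview of the bisimulation.** In [7] the observer has one environment, kept outside the tested processes. We divide it among *agents* placed inside them. An agent holds the names and terms that one part of the observer knows, and the rules of the calculus copy, move and discard it like any other process. The observer may give an agent one of fourteen instructions, such as "create a name" or "send your second entry on your first". The other side must give the same instruction to an agent with the same address. Representing unknown code by symbolic agents is an idea of [4]. Here an agent must also have exactly the free names of the code it stands for, since these determine which restrictions move.

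**Parallel composition.** There is no clause for parallel composition. The game starts with one agent that knows the free names, and this agent can gradually act as any context. Soundness follows quite directly.

Completeness is harder, because agents must be implemented in the calculus. An agent is a recursive process with parameters, and the tested process may copy or kill it at any time. Copies that passed parameters on a shared channel would mix them up, and the calculus has no name passing with which to set up a private one. We show that passivation can supply such channels (Lemma 4). The final step to a single test follows the universal contexts of Fournet and Gonthier [1].

**Example.** Suppose that a mobile process creates a name $d$, publishes a term that mentions $d$, and then takes a lock that is available only once. The observer of [7] receives the term at top level, so all copies that he makes after the lock is taken share $d$. A real context can receive the term *inside* the location where the process runs. Its copies then have different names $d$. Section 4 turns this difference into a counterexample.

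### 1.3 Overview of the paper

Section 2 recalls the calculus. Section 3 defines located bisimulations and proves the characterisations. Section 4 gives examples, and Section 5 discusses what remains open.

## 2 Higher-order π-calculus with passivation

### 2.1 Syntax

Processes and terms are those of [7], taken up to α-conversion:
$$
\begin{array}{rcl}
P,Q&::=&0\ \ \big|\ \ a(X).P\ \ \big|\ \ \bar a\langle M\rangle.P\ \ \big|\ \ (P\mid Q)\ \ \big|\ \ a[P]\ \ \big|\ \ \nu a.P\ \ \big|\ \ !P\ \ \big|\ \ \mathit{run}\,M\\
M,N&::=&X\ \ \big|\ \ \ulcorner P\urcorner
\end{array}
$$
We write $\mathit{fn}$ for free names, and call a process *closed* if it has no free variables. We omit trailing $0$'s, write $\bar a.P$ for $\bar a\langle\ulcorner0\urcorner\rangle.P$, and write $a.P$ for an input whose variable is unused. The prefixes $\bar a\langle M_1,\dots,M_n\rangle$ and $a(X_1,\dots,X_n)$ abbreviate $n$ successive prefixes.

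Contexts may capture names and variables. An *evaluation context* has its hole under parallel compositions, locations and restrictions only. A subprocess is *active* if it is under no prefix and no quotation.

Structural congruence $\equiv$ is generated by the commutative monoid laws for $\mid$, by $!P\equiv\ !P\mid P$, $\nu a.0\equiv0$ and $\nu a.\nu b.P\equiv\nu b.\nu a.P$, and by $\nu a.(P\mid Q)\equiv P\mid\nu a.Q$ for $a\notin\mathit{fn}(P)$. It does not move restrictions across locations.

### 2.2 Labelled transition system

The axioms are
$$
a(X).P\xrightarrow{a(M)}P\{M/X\},\quad
\bar a\langle M\rangle.P\xrightarrow{\bar a\langle M\rangle}P,\quad
a[P]\xrightarrow{\bar a\langle\ulcorner P\urcorner\rangle}0,\quad
\mathit{run}\ulcorner P\urcorner\xrightarrow{\tau}P .
$$
The rules, with their symmetric versions, are as follows.

- If $P\xrightarrow{\alpha}P'$, then $a[P]\xrightarrow{\alpha}a[P']$. Also $P\mid Q\xrightarrow{\alpha}P'\mid Q$ if no bound name of $\alpha$ is free in $Q$, and $\nu a.P\xrightarrow{\alpha}\nu a.P'$ if $a$ does not occur in $\alpha$.
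- If $!P\mid P\xrightarrow{\alpha}P'$, then $!P\xrightarrow{\alpha}P'$.
- If $P\xrightarrow{\nu\tilde b.\bar a\langle M\rangle}P'$, $c\ne a$ and $c\in\mathit{fn}(M)\setminus\tilde b$, then $\nu c.P\xrightarrow{\nu\tilde bc.\bar a\langle M\rangle}P'$.
- If $P\xrightarrow{\nu\tilde b.\bar a\langle M\rangle}P'$, $Q\xrightarrow{a(M)}Q'$ and $\tilde b\cap\mathit{fn}(Q)=\emptyset$, then $P\mid Q\xrightarrow{\tau}\nu\tilde b.(P'\mid Q')$.

As usual, $\equiv$ preserves free names and transitions, and we work up to $\equiv$. We write $\to$ for $\xrightarrow{\tau}$, $\Rightarrow$ for its reflexive transitive closure, and $\xRightarrow{\alpha}$ for $\Rightarrow\xrightarrow{\alpha}\Rightarrow$.

A process has the *barb* $a$ (resp. $\bar a$) if it has an input (resp. output) transition on $a$. A *barbed bisimulation* is a symmetric relation on closed processes such that, whenever it relates $P$ to $Q$, each step $P\to P'$ is matched by some $Q\Rightarrow Q'$ with $P',Q'$ related, and each barb of $P$ is a barb of some $Q'$ with $Q\Rightarrow Q'$. The largest one is written $\dot\approx$. The largest one that is closed under parallel composition with closed processes is $\approx$.

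## 3 Located environmental bisimulations of HOπP

### 3.1 Definition

A *value* is $v::=a\ \big|\ M\ \big|\ (a)v$, where the abstraction $(a)v$ binds $a$. Abstractions are needed only for Theorem 2. *Configurations* $A,B$ are given by the grammar of processes extended with *agents* $\lfloor\sigma;\rho\rfloor_w$. Here $\sigma,\rho$ are lists of values, whose terms may contain agents, and the *address* $w$ is a word.

Free names, substitution and $\equiv$ extend to agents through their values. The rules of Section 2.2 apply to configurations, and agents have no transitions under them.

The *instructions* are listed below, with $\varepsilon$ the empty list. If instruction $i$ is applied at address $w$, then the unprimed agent on the right has address $wi$ and the primed one has address $wi'$. Bound names and variables are fresh.
$$
\begin{array}{ll@{\qquad}ll}
\mathsf{mov}&\lfloor v\sigma;\rho\rfloor\mapsto\lfloor\sigma;v\rho\rfloor&
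\mathsf{dup}&\lfloor v\sigma;\rho\rfloor\mapsto\lfloor vv\sigma;\rho\rfloor\\
\mathsf{swap}&\lfloor v_1v_2\sigma;\rho\rfloor\mapsto\lfloor v_2v_1\sigma;\rho\rfloor&
\mathsf{flip}&\lfloor\sigma;\rho\rfloor\mapsto\lfloor\rho;\sigma\rfloor\\
\mathsf{in}&\lfloor a\sigma;\rho\rfloor\mapsto a(X).\lfloor X\sigma;\rho\rfloor&
\mathsf{sync}&\lfloor a\sigma;\rho\rfloor\mapsto a(X).\lfloor\sigma;\rho\rfloor\\
\mathsf{out}&\lfloor aM\sigma;\rho\rfloor\mapsto\bar a\langle M\rangle.\lfloor\sigma;\rho\rfloor&
\mathsf{loc}&\lfloor a\sigma;\rho\rfloor\mapsto a[\lfloor\sigma;\rho\rfloor]\\
\mathsf{new}&\lfloor\sigma;\rho\rfloor\mapsto\nu a.\lfloor a\sigma;\rho\rfloor&
\mathsf{run}&\lfloor M\sigma;\rho\rfloor\mapsto\mathit{run}\,M\mid\lfloor\sigma;\rho\rfloor\\
\mathsf{par}&\lfloor\sigma;\rho\rfloor\mapsto\lfloor\sigma;\varepsilon\rfloor\mid\lfloor\rho;\varepsilon\rfloor'&
\mathsf{quote}&\lfloor\sigma;\rho\rfloor\mapsto\lfloor\ulcorner\lfloor\rho;\varepsilon\rfloor'\urcorner\sigma;\varepsilon\rfloor\\
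\mathsf{open}&\lfloor((a)v)\sigma;\rho\rfloor\mapsto\nu a.\lfloor av\sigma;\rho\rfloor&
\mathsf{hide}&\lfloor((a)v)\sigma;\rho\rfloor\mapsto\nu a.\lfloor v\sigma;\rho\rfloor
\end{array}
$$
Every instruction preserves free names and free variables. The first four *rearrange* the lists: they can produce any two lists with the same entries, each occurring at least as often as before. Addresses are words over the finite alphabet $J$ consisting of the instructions, $\mathsf{par}'$ and $\mathsf{quote}'$.

A *move* $A\xrightarrow{w,i}A'$ applies instruction $i$ to one agent of address $w$ that stands in an evaluation context, up to $\equiv$.

**Definition 1.** A symmetric relation $\mathcal X$ on closed configurations is a *located bisimulation* if $A\,\mathcal X\,B$ implies:

1. if $A\to A'$, then $B\Rightarrow B'$ for some $B'$ with $A'\,\mathcal X\,B'$;
2. if $A\xrightarrow{w,i}A'$, then $B\xRightarrow{w,i}B'$ for some $B'$ with $A'\,\mathcal X\,B'$.

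The largest located bisimulation is written $\sim$. For a list $r$ of names, $\lfloor r\rfloor$ is the agent $\lfloor r;\varepsilon\rfloor$ with the empty address.

### 3.2 Soundness

We interpret agents as pieces of a real context.

**Definition 2 (Plans).** A *script* is a triple $(\tilde x;\tilde y;R)$. Here $R$ is a process without agents or vacuous restrictions, and the entries of the lists $\tilde x,\tilde y$, called *parameters*, are exactly its free names and variables. A *plan* assigns scripts to some addresses, and an instruction to each of these whose process is not $0$. A move is *planned* if it uses the assigned instruction.

A configuration $A$ *follows* the plan if each of its agents has the form $\lfloor\tilde x\theta;\tilde y\theta\rfloor_w$, where $(\tilde x;\tilde y;R)$ is the script of $w$ and $\theta$ is a substitution. Its *denotation* $[\![A]\!]$ replaces each such agent by $R\theta$, innermost first.

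We only use plans generated as follows. Let $p(R)$ list the free names and variables of $R$ without repetition. From a script for $R\neq0$ without repeated parameters, first rearrange the lists, keeping $R$, and then apply an instruction according to this table.
$$
\begin{array}{l@{\qquad}l@{\qquad}l}
R&\text{lists}&\text{instruction}\\ \hline
R_1\mid R_2&p(R_1);\,p(R_2)&\mathsf{par}\\
\nu a.R_1&p(R);\,\varepsilon&\mathsf{new}\\
a[R_1]&a\,p(R_1);\,\varepsilon&\mathsf{loc}\\
a(X).R_1&a\,(p(R_1)\setminus X);\,\varepsilon&\mathsf{in}\text{ if }X\text{ is used, else }\mathsf{sync}\\
\bar a\langle X\rangle.R_1&a\,X\,p(R_1);\,\varepsilon&\mathsf{out}\\
\mathit{run}\,X&X;\,\varepsilon&\mathsf{run}\\
\bar a\langle\ulcorner R_0\urcorner\rangle.R_1\text{ or }\mathit{run}\ulcorner R_0\urcorner&p(R^-)\setminus X;\,p(R_0)&\mathsf{quote}
\end{array}
$$
A replication $!R_1$ is read as $!R_1\mid R_1$. In the last line, $R^-$ is $R$ with the displayed quotation replaced by a fresh variable $X$, and the two new agents get the scripts for $R^-$ and $R_0$. The new agent of $\mathsf{run}$ gets the script for $0$. In the other lines the new agents get the scripts for the immediate subprocesses. The construction is then repeated at the new addresses.

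**Lemma 1.** Let $A$ be closed and follow a plan.

1. Every $\tau$-step or barb of $A$ gives a corresponding one of $[\![A]\!]$. A planned move leaves $[\![A]\!]$ unchanged up to $\equiv$. After a $\tau$-step or a planned move, the configuration still follows the plan.
2. Every $\tau$-step or barb of $[\![A]\!]$ is the denotation of one that $A$ has after finitely many planned moves.

*Proof.* Denotation commutes with substitution and preserves free names, because every parameter of a script occurs in it. So a message and its denotation extrude the same restrictions, and transitions of $A$ give transitions of $[\![A]\!]$. The claim about planned moves is read off the table.

For (2) we prove the statement for all transitions, by induction on their derivation, taking received terms to be denotations. If $A$ is an agent, finitely many planned moves expose the outermost constructor of its script, or turn $!R_1$ into the premise $!R_1\mid R_1$ of the replication rule. In every case we can then apply the induction hypothesis to the premises and use the same last rule. For a communication we treat the output first and give its message to the input. Passivation has no premise and needs no moves inside the location. ∎

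**Proposition 1 (Soundness).** Let the closed configurations $A,B$ follow a plan, none of whose addresses has $w$ as a prefix. Let $\sigma$ be a list of names that contains $\tilde m$ and $\mathit{fn}(A,B)$. If
$$\nu\tilde m.(A\mid\lfloor\sigma;\varepsilon\rfloor_w)\ \sim\ \nu\tilde m.(B\mid\lfloor\sigma;\varepsilon\rfloor_w),$$
then $[\![A]\!]\approx[\![B]\!]$.

*Proof.* Let $\mathcal S$ consist of all such pairs $([\![A]\!],[\![B]\!])$, up to $\equiv$. We call the displayed agent the *root*. It is in no location, so it is never copied, and it is the only agent with its address.

*Reductions.* A step of $[\![A]\!]$ is realised by planned moves and a $\tau$-step of $A$. The answer consists of the same planned moves and of $\tau$-steps of $B$. By Lemma 1 it denotes a sequence $[\![B]\!]\Rightarrow[\![B']\!]$, and the results are in $\mathcal S$.

*Parallel composition.* Let $R$ be closed, and remove its vacuous restrictions. The root performs $\mathsf{new}$ for each free name of $R$ outside $\sigma$, rearranges its lists, and performs $\mathsf{par}$. This yields a new root, holding all the names, and an agent holding $p(R)$. We extend the plan by giving the latter the script for $R$.

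Write $F[A]$ for the resulting configuration. Agents take no part in $\tau$-steps, so the answer to these moves gives $F[A]\sim F[B']$ with $B\Rightarrow B'$. Playing the same moves on the other side gives $F[B]\sim F[A']$ with $A\Rightarrow A'$. Each of $F[A]$ and $F[B]$ thus reduces to a configuration bisimilar to the other, and therefore $F[A]\sim F[B]$. Hence $([\![A]\!]\mid R,[\![B]\!]\mid R)\in\mathcal S$.

*Barbs.* Suppose that $[\![A]\!]$ has the barb $\bar a$. Add $R=a.0$ as above, and let $w'$ be the address planned for its continuation. The left side can perform planned moves, the communication with $R$, and then the move $(w',\mathsf{flip})$. The right side can perform this last move only after consuming the prefix of $R$. Until then $B$ evolves by $\tau$-steps and planned moves, so $[\![B]\!]$ reduces to a process with the barb $\bar a$. For the barb $a$, use $R=\bar a.0$. ∎

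### 3.3 Two auxiliary laws

Let $\Sigma$ be a finite set of names, called *signals*, to be fixed in Section 3.5. Let $\approx_\Sigma$ be weak bisimilarity with respect to $\tau$ and the inputs $x(\ulcorner0\urcorner)$ for $x\in\Sigma$.

For possibly open processes, write $P\simeq Q$ if they have the same free names and variables, and $C[P]\approx_\Sigma C[Q]$ and $C[P]\mathrel{\dot\approx}C[Q]$ for every closing context $C$. This is a congruence.

We apply the transition rules to open processes by treating variables as terms without free names. Call $P$ *determinate* if it has no active subprocess $\mathit{run}\,X$ and has exactly one transition, up to $\equiv$ and the choice of a received term. We write this transition $P\xrightarrow{\pi}P'$, where $\pi$ is $\tau$, $a(X)$ with $X$ fresh, or $\nu\tilde c.\bar a\langle M\rangle$. By convention, $\tau.P'$ means $P'$.

**Lemma 2 (Determinate steps).** If $P$ is determinate, $P\xrightarrow{\pi}P'$, and $P$ and $\pi.P'$ have the same free names and variables, then $P\simeq\pi.P'$.

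*Proof.* Let $\triangleright$ be the least reflexive relation, compatible with all constructors, such that $P\theta\triangleright(\pi.P')\theta'$ whenever $P,\pi,P'$ are as in the statement and $\theta(X)\triangleright\theta'(X)$ for all $X$. Call the pairs given by this last clause *instances*. The relation $\triangleright$ preserves free names and is closed under substitution of related terms.

Since $P$ has no active $\mathit{run}\,X$, the only transition of $P\theta$ is $\pi\theta$, leading to $P'\theta$. Moreover $P'\theta\triangleright P'\theta'$, and these two processes have the same active constructors, because substituted terms are quotations.

Two closed related processes agree on their active constructors down to the active instances. We match their transitions as follows, unfolding replications when needed.

- An instance with $\pi\neq\tau$ has the same single action on both sides, with related messages and residues.
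- The step of an instance with $\pi=\tau$ on the left is matched by no step on the right.
- If a transition on the right involves instances with $\pi=\tau$, the left first performs their steps, of which at most two are needed.
- All other actions, including passivation of a location that contains instances, come from common constructors.

Related messages have the same free names, so the same restrictions are extruded on both sides. Thus $\equiv\triangleright\equiv$ matches $\tau$-steps, signals and barbs in both directions. ∎

Write $P\leadsto Q$ if $P$ leads to $Q$ by a sequence of determinate $\tau$-steps and uses of $\simeq$. Free names and variables can only disappear along such a sequence. Hence:

$(*)$ If $P\leadsto Q$, and $P$ and $Q$ have the same free names and variables, then $P\simeq Q$.

**Lemma 3 (Gates).** Let $g$ occur neither in the one-hole context $C$ nor in $P$. Then:

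1. $\nu g.C[g.P\mid\ !\bar g]\simeq C[P]$;
2. $\nu g.C[g.P]\simeq C[\nu g.g.P]$;
3. $\nu g.(C[g.P]\mid\ !\bar g)\approx_\Sigma C[P]$, if $C[P]$ is closed.

*Proof.* Mark the binder $\nu g$ and all its future copies. In (1), in any surrounding context and after any transitions, marked names occur only as binders, in servers $!\bar g$, and in pairs $g.Q\mid\ !\bar g$. Indeed, no location separates the two halves of a pair.

Define an erasure that deletes marked binders and servers and replaces each pair by the erasure of $Q$. It preserves the unmarked free names of every term, so unmarked restrictions are extruded in the same way before and after erasure. A communication on a marked name leaves the erasure unchanged, and every other transition is a transition of the erasure. Conversely, a transition of the erasure is matched after opening, each with its own server, the finitely many pairs above the subprocesses involved. Marked names are bound and give no barbs. This proves (1).

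For (3) the argument is the same, using the top-level server, which is never copied or removed. For (2), the erasure deletes marked binders and replaces $g.Q$ by $\nu g.g.Q$. Neither of these ever acts, so transitions correspond one to one. ∎

### 3.4 Implementing agents

We use the usual continuation-passing encoding of functions, over a channel $u$:
$$
\lambda\tilde X.P=\ulcorner u(\tilde X).P\urcorner,\qquad
M\cdot(\tilde N)=\mathit{run}\,M\mid\bar u\langle\tilde N\rangle,\qquad
\mathsf{tup}(\tilde M)=\lambda K.\,K\cdot(\tilde M).
$$
If $u$ is restricted and nothing else uses it, $(\lambda\tilde X.P)\cdot(\tilde N)$ reduces determinately to $P\{\tilde N/\tilde X\}$. A tuple is taken apart by applying it to a function.

Programs run in a *runtime*, which binds $u$ and four *links* $d,e,s,m$:
$$
\mathcal R[P]=\nu d\,e\,s\,m.\,(L\mid m[\nu u.P]),\qquad L=e(X).\mathit{run}\,X .
$$
A program can send code on $e$ to be run outside $m$, and that code can passivate the program together with its binder $\nu u$. We use this to define three operations. $\mathit{Exit}$ leaves the runtime, $\mathit{Hoist}$ moves a restriction out of it, and $\mathit{Freeze}$ builds a term containing a new runtime with its own $u$ and links.

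The following are textual abbreviations, so names and variables in them are captured where they are used.
$$
\begin{array}{rcl}
\mathit{Pack}(M,N)&=&d(X).(\mathit{run}\,X\mid\bar s\langle M,N\rangle)\\
\mathit{fst},\ \mathit{snd}&=&\ulcorner s(X_1,X_2).\mathit{run}\,X_1\urcorner,\ \ \ulcorner s(X_1,X_2).\mathit{run}\,X_2\urcorner\\[3pt]
\mathit{Exit}&=&\lambda X.\ \bar e\langle\ulcorner m(Z).\mathit{run}\,X\urcorner\rangle\\
\mathit{Hoist}&=&\lambda(T,K).\ \bar e\langle\ulcorner e(Z).L\urcorner\rangle.\bar e\langle T\rangle.\mathit{run}\,K\\
\mathit{Freeze}&=&\lambda(K_1,K_2).\ \bar e\langle\ulcorner\mathit{Outer}\urcorner\rangle.\mathit{Pack}(\ulcorner\mathit{Child}\urcorner,\ulcorner d(Y).K_2\cdot(Y)\urcorner)\\[3pt]
\mathit{Child}&=&G\cdot\big(G,\ \lambda(V,W,T).\ \bar e\langle T\rangle.\mathit{Pack}(\ulcorner d(Z).W\cdot(Z,\lambda X.\bar e\langle X\rangle)\urcorner,\ulcorner K_1\cdot(V)\urcorner)\big)\\
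\mathit{Outer}&=&m(Z_0).\nu b\,g\,t.\big(b[\nu n.\mathit{Build}]\ \mid\ t.b(Y).(m[\mathit{run}\,Z_0]\mid\bar d\langle\mathit{snd},\ulcorner\mathit{run}\,Y\mid\ !\bar g\urcorner\rangle.L)\big)\\
\mathit{Build}&=&n[\mathit{run}\,Z_0]\mid\bar d\langle\mathit{fst}\rangle.e(Z).n(Z_1).\big(n[\mathit{run}\,Z_1]\mid{}\\
&&\quad\bar d\langle\mathit{fst},Z_1\rangle.e(X).n(Z).(\mathit{run}\,X\mid\bar d\langle\ulcorner s(X_1,X_2).\bar t.g.\mathit{run}\,X_2\urcorner\rangle)\big)\\[3pt]
\mathit{Sys}&=&\mathsf{tup}(\mathit{Exit},\mathit{Hoist},\mathit{Freeze})\\
\mathit{Wrap}&=&\lambda(Z,K).\ K\cdot(\ulcorner L\mid m[\mathit{run}\,Z]\urcorner)\\
\mathit{Gen}&=&\lambda(G,K).\ \nu d\,e\,s\,m.\ K\cdot(\mathit{Sys},\mathit{Wrap},\ulcorner\bar d\mid\bar e\mid\bar s\mid\bar m\urcorner)
\end{array}
$$
The term $\mathit{Gen}$ is closed, and $u$ is its only free name. From now on, occurrences of $G$ outside $\mathit{Gen}$ stand for $\mathit{Gen}$.

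**Lemma 4 (Runtime).**

1. $\mathcal R[\pi.P]\simeq\pi.\mathcal R[P]$, for an input or output $\pi$ that mentions neither $u$ nor a link.
2. $\mathcal R[\mathit{Exit}\cdot(\ulcorner P\urcorner)]\simeq P$, if neither $u$ nor a link is free in $P$.
3. $\mathcal R[\nu a.\mathit{Hoist}\cdot(\ulcorner\bar a\urcorner,\ulcorner P\urcorner)]\simeq\nu a.\mathcal R[P]$.
4. $\mathcal R[\mathit{Freeze}\cdot(K_1,K_2)]\simeq\mathcal R\big[K_2\cdot(\ulcorner\mathcal R[K_1\cdot(\mathit{Sys})]\urcorner)\big]$, if no link is free in $K_1$.

*Proof.* Item (1) is Lemma 2, since $\pi$ is the only transition of the left side. In the other items both sides have the same free names and variables, so by $(*)$ it suffices to prove $\leadsto$.

In (2), the code sent on $e$ removes $m$ and runs $P$, after which the restrictions on the links are vacuous. In (3), the second message on $e$ extrudes $a$ from $m$ and reinstalls $L$. In (4), the execution is as follows.

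(i) $\mathit{Outer}$ is sent on $e$ and passivates $m$. This gives $Z_0=\ulcorner\nu u.\mathit{Pack}(\ulcorner\mathit{Child}\urcorner,\ulcorner d(Y).K_2\cdot(Y)\urcorner)\urcorner$.

(ii) Inside $b$, a copy of $Z_0$ runs in $n$ and receives $\mathit{fst}$. It calls $\mathit{Gen}$, which creates links $d',e',s',m'$ and the terms $\mathit{Sys}'$ and $\mathit{Wrap}'$ over them. Sending $T$ extrudes the four new links from $n$, but not from $b$. Then $n$ is passivated, giving
$$Z_1=\ulcorner\nu u.\mathit{Pack}(\ulcorner d(Z).\mathit{Wrap}'\cdot(Z,\lambda X.\bar e\langle X\rangle)\urcorner,\ulcorner K_1\cdot(\mathit{Sys}')\urcorner)\urcorner .$$
The new links are free in $Z_1$, and $\mathit{Pack}$ still uses the old ones.

(iii) A copy of $Z_1$ runs in $n$, receives $\mathit{fst}$ and $Z_1$, and returns $\ulcorner L'\mid m'[\mathit{run}\,Z_1]\urcorner$ on $e$, where $L'=e'(X).\mathit{run}\,X$. The location $n$, now empty, is removed, and the returned term is run.

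(iv) The copy of $Z_1$ in $m'$ receives the last message of $\mathit{Build}$ and sends $\bar t$. The content of $b$ is now
$$\nu d'e's'm'.(L'\mid m'[\nu u.\,g.\mathit{run}\ulcorner K_1\cdot(\mathit{Sys}')\urcorner]).$$
No link is free in $K_1$, so this is α-equivalent to $\mathcal R[g.\mathit{run}\ulcorner K_1\cdot(\mathit{Sys})\urcorner]$. Passivating $b$ binds $Y$ to its quotation.

(v) $Z_0$ is restarted in $m$ and receives $\mathit{snd}$ and then $\ulcorner\mathit{run}\,Y\mid\ !\bar g\urcorner$. The result is $\nu g.\mathcal R[K_2\cdot(\ulcorner\mathit{run}\,Y\mid\ !\bar g\urcorner)]$.

Before this last state, all active prefixes and locations have restricted names, and neither $K_1$ nor $K_2$ is run. Whenever the code inside the innermost location computes, the code outside is waiting for it on $d$, $e$ or $t$. A receiver for $m$, $n$ or $b$ becomes active only when the content of that location is blocked or empty. So exactly one step is enabled at each point, and all steps are determinate.

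Finally, Lemma 2 and item (1) give $\mathit{run}\,Y\simeq g.\mathcal R[K_1\cdot(\mathit{Sys})]$, and Lemma 3(1) removes $g$. ∎

We now define a translation $\gamma$ from configurations to processes. It is homomorphic except on agents, and uses reserved names $h$, $c$, $c_0$ and $c_j$ for $j\in J$, which do not occur in configurations. Values, lists and addresses are represented by terms:
$$
\begin{array}{l}
\hat M=\gamma M,\qquad\widehat{(a)v}=\lambda K.\nu a.K\cdot(\ulcorner\bar a\urcorner,\hat a,\hat v),\qquad\hat\varepsilon=\ulcorner0\urcorner,\qquad\widehat{v\sigma}=\mathsf{tup}(\hat v,\hat\sigma),\\[2pt]
\hat a=\mathsf{tup}\big(\lambda K.a(X).K\cdot(X),\ \ \lambda K.a.\mathit{run}\,K,\ \ \lambda(X,K).\bar a\langle X\rangle.\mathit{run}\,K,\ \ \lambda(Y,K).K\cdot(\ulcorner a[\mathit{run}\,Y]\urcorner)\big),\\[2pt]
\mathit{Id}_\varepsilon=\ulcorner\bar c_0\urcorner,\qquad\mathit{Id}_{wj}=\ulcorner\bar c_j.\mathit{run}\,\mathit{Id}_w\urcorner .
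\end{array}
$$
We call the four components of $\hat a$ respectively $\mathit{In}$, $\mathit{Sync}$, $\mathit{Out}$ and $\mathit{Loc}$.

An agent announces its address on $h$, together with one switch $f_i$ for each of the fourteen instructions. It then waits for a switch to be turned on:
$$
\begin{array}{rcl}
\mathit{Ag}&=&\lambda(F,V,I,S_1,S_2).\ \nu\tilde f.\ \bar h\langle\mathit{Ann}\rangle.\mathit{Wait}\\
\mathit{Ann}&=&\ulcorner\bar c\langle\ulcorner!\bar f_1\urcorner,\dots,\ulcorner!\bar f_{14}\urcorner,I\rangle\urcorner\\
\mathit{Wait}&=&\nu l.\big(l[\textstyle\prod_if_i.\bar u\langle\mathit{Op}_i\rangle]\mid u(O).l(Z).O\cdot(F,V,I,S_1,S_2)\big).
\end{array}
$$
The function $\mathit{Op}_i$ has the same parameters as $\mathit{Ag}$. It first takes $V$ apart into $\mathit{Exit},\mathit{Hoist},\mathit{Freeze}$. It then takes $S_1,S_2$ apart as on the left side of instruction $i$, including the representation of the name $a$ if one is displayed there. To describe the rest, put
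$$
\mathit{next}(\sigma;\rho)=\lambda V'.F\cdot(F,V',\ulcorner\bar c_i.\mathit{run}\,I\urcorner,\sigma,\rho),\qquad
\mathit{go}(\sigma;\rho)=\mathit{next}(\sigma;\rho)\cdot(V),
$$
where list notation now stands for nested tuples. Let $\mathit{next}'$ use $c_{i'}$ in place of $c_i$. The four rearranging instructions continue with $\mathit{go}$ on the rearranged lists. The others continue as follows, where $H$ is the variable holding the representation of $(a)v$.
$$
\begin{array}{ll}
\mathsf{in}&\mathit{In}\cdot(\lambda X.\mathit{go}(X\sigma;\rho))\\
\mathsf{sync}&\mathit{Sync}\cdot(\ulcorner\mathit{go}(\sigma;\rho)\urcorner)\\
\mathsf{out}&\mathit{Out}\cdot(M,\ulcorner\mathit{go}(\sigma;\rho)\urcorner)\\
\mathsf{new}&\nu a.\mathit{Hoist}\cdot(\ulcorner\bar a\urcorner,\ulcorner\mathit{go}(\hat a\sigma;\rho)\urcorner)\\
\mathsf{open}&H\cdot(\lambda(T,X,Y).\mathit{Hoist}\cdot(T,\ulcorner\mathit{go}(XY\sigma;\rho)\urcorner))\\
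\mathsf{hide}&H\cdot(\lambda(T,X,Y).\mathit{Hoist}\cdot(T,\ulcorner\mathit{go}(Y\sigma;\rho)\urcorner))\\
\mathsf{loc}&\mathit{Freeze}\cdot(\mathit{next}(\sigma;\rho),\lambda Y.\mathit{Loc}\cdot(Y,\mathit{Exit}))\\
\mathsf{run}&\mathit{Freeze}\cdot(\mathit{next}(\sigma;\rho),\lambda Y.\mathit{Exit}\cdot(\ulcorner\mathit{run}\,M\mid\mathit{run}\,Y\urcorner))\\
\mathsf{par}&\mathit{Freeze}\cdot\big(\mathit{next}(\sigma;\varepsilon),\lambda Y.\mathit{Freeze}\cdot(\mathit{next}'(\rho;\varepsilon),\lambda Y'.\mathit{Exit}\cdot(\ulcorner\mathit{run}\,Y\mid\mathit{run}\,Y'\urcorner))\big)\\
\mathsf{quote}&\mathit{Freeze}\cdot(\mathit{next}'(\rho;\varepsilon),\lambda Y.\mathit{go}(Y\sigma;\varepsilon))
\end{array}
$$
Finally, with $\theta$ substituting $\mathit{Ag},\mathit{Sys},\mathit{Id}_w,\hat\sigma,\hat\rho$ for $F,V,I,S_1,S_2$, define
$$\gamma\lfloor\sigma;\rho\rfloor_w=\nu\tilde f.\,\bar h\langle\mathit{Ann}\,\theta\rangle.\,\mathcal R[\mathit{Wait}\,\theta].$$

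This process is guarded by an output on $h$. Its free names are those of the agent together with the reserved names, and $\gamma$ commutes with substitution. Consequently, **the $\tau$-steps of $\gamma A$ are exactly the translations of the $\tau$-steps of $A$.**

**Lemma 5 (Agents).** Suppose that instruction $i$ rewrites $\lfloor\sigma;\rho\rfloor_w$ to $A$, and let $\theta$ be as above. For every closing one-hole context $C$ in which $\tilde f$ does not occur,
$$\nu\tilde f.\big(C[\mathcal R[\mathit{Wait}\,\theta]]\mid\mathit{run}\ulcorner!\bar f_i\urcorner\big)\ \approx_\Sigma\ C[\gamma A].$$

*Proof.* First observe that, by a function call and Lemma 4(1),
$$\mathcal R[\mathit{Ag}\cdot(\mathit{Ag},\mathit{Sys},\mathit{Id}_{w'},\hat\sigma',\hat\rho')]\simeq\gamma\lfloor\sigma';\rho'\rfloor_{w'}$$
for every agent, closed or not. So a runtime that executes $\mathit{go}$, or applies $\mathit{next}$ or $\mathit{next}'$ to $\mathit{Sys}$, is $\simeq$ to the translation of the corresponding new agent.

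Now remove the displayed $\mathit{run}$ by Lemma 2. Disable the branches $f_j$ with $j\ne i$ by Lemma 3(2), and open the branch $f_i$ by Lemma 3(3). The resulting runtime determinately receives $\mathit{Op}_i$, removes $l$, takes its arguments apart and reaches the line for $i$. From there it leads by $\leadsto$ to $\gamma A$, using the observation above and the following facts:

- nothing more for the rearranging instructions;
- Lemma 4(1) for $\mathsf{in}$, $\mathsf{sync}$ and $\mathsf{out}$;
- Lemma 4(3) for $\mathsf{new}$, $\mathsf{open}$ and $\mathsf{hide}$;
- Lemma 4(4) for $\mathsf{quote}$;
- Lemma 4(4), Lemma 4(2) and $\mathit{run}\ulcorner P\urcorner\simeq P$ for $\mathsf{loc}$, $\mathsf{run}$ and $\mathsf{par}$.

The side conditions hold because $\mathit{Ag}$, addresses and represented values have no free links, and translated terms have no free $u$. Instructions preserve free names and variables, and each leaves at least one agent, so the reserved names are preserved too. We conclude by $(*)$. ∎

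### 3.5 Completeness

Let $\Sigma$ consist of further reserved names: $x_j$ for $j\in J$, $y_i$ for each instruction $i$, and $\mathit{ok}$. The *driver* $D$ turns sequences of signals into moves. With $Y_0=\ulcorner c_0.\bar o\urcorner$, it is
$$
\begin{array}{rl}
D=\nu k\,o.\big(&\bar k\langle Y_0\rangle\ \mid\ \prod_j\,!\,x_j.k(Y).\mathit{ok}.\bar k\langle\ulcorner c_j.\mathit{run}\,Y\urcorner\rangle\ \mid\ \prod_i\,!\,y_i.k(Y).h(Z).\mathit{Probe}_i\ \big),\\[2pt]
\mathit{Probe}_i=&\mathit{run}\,Z\mid c(Z_1,\dots,Z_{14},I).\big(\mathit{run}\,I\mid\mathit{run}\,Y\mid o.\mathit{ok}.(\mathit{run}\,Z_i\mid\bar k\langle Y_0\rangle)\big).
\end{array}
$$

The *shape* of an agent records the lengths of its lists and the sort of each entry (name, term, or abstraction over a given sort).

**Proposition 2 (Completeness).** Let $A_0,B_0$ be closed configurations, each containing a single agent, with the empty address and the same shape. If $\gamma A_0\mid D\approx_\Sigma\gamma B_0\mid D$, then $A_0\sim B_0$.

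*Proof.* Relate derivatives $A$ of $A_0$ and $B$ of $B_0$, in both directions, when $\gamma A\mid D\approx_\Sigma\gamma B\mid D$. In such derivatives the address of an agent determines its shape, and hence which instructions apply to it. Clause 1 of Definition 1 holds because $D$ takes no part in $\tau$-steps before it receives a signal.

For clause 2, let $A\xrightarrow{w,i}A'$ with $w=j_1\dots j_n$, and consider the sequence of signals
$$\zeta=x_{j_1}\,\mathit{ok}\,\dots\,x_{j_n}\,\mathit{ok}\ \,y_i\,\mathit{ok}.$$
In any run with these visible actions, the driver first builds a term $Y$ that waits for $c_{j_n},\dots,c_{j_1},c_0$ and then emits $\bar o$. It next receives exactly one announcement on $h$, from an active agent with some address $w'$. It runs $\mathit{Id}_{w'}$ against $Y$, and can reach the final $\mathit{ok}$ if and only if $w'=w$. After that $\mathit{ok}$, it has become $\mathit{run}\ulcorner!\bar f_i\urcorner\mid D$.

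By choosing the agent that moves in $A$, and using Lemma 5, we obtain a run of $\gamma A\mid D$ along $\zeta$ to a process $T\approx_\Sigma\gamma A'\mid D$. So $\gamma B\mid D$ has a run along $\zeta$ to some $T'\approx_\Sigma T$.

In this second run, the announcement is the only interaction between the driver and the rest before the final $\mathit{ok}$. Indeed, the rest consists of translated configurations and copies of the waiting runtime. The latter is blocked until $!\bar f_i$ starts, and neither has an active prefix on $c$, $c_0$ or any $c_j$. We may therefore postpone, until after the final $\mathit{ok}$, all steps that the rest takes after the announcement.

The run then has three parts. First $\gamma B\Rightarrow\gamma B_1$, with $B\Rightarrow B_1$. Next the driver completes its work with an agent of $B_1$ of address $w$, reaching a process $T_1$. Finally $T_1\Rightarrow T'$.

Let $B_1\xrightarrow{w,i}B_2$ be the move of this agent. Lemma 5 gives $T_1\approx_\Sigma\gamma B_2\mid D$. Hence $T'\approx_\Sigma\gamma B'\mid D$ for some $B'$ with $B_2\Rightarrow B'$. Thus $B\xRightarrow{w,i}B'$, and $A'$ and $B'$ are related. ∎

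It remains to observe signals through barbs alone. We adapt the encoding of integers by nested internal choices due to Fournet and Gonthier [1].

**Lemma 6 (Counter).** There is a process $\mathit{Log}$ such that, for closed configurations $A,B$, if $\gamma A\mid D\mid\mathit{Log}\mathrel{\dot\approx}\gamma B\mid D\mid\mathit{Log}$, then $\gamma A\mid D\approx_\Sigma\gamma B\mid D$.

*Proof.* Reserve five more names $o_0,\dots,o_4$. In this proof, "equivalent" means barbed bisimilar when only barbs on these names are observed. Let $P\oplus Q=\nu z.(\bar z\mid z.P\mid z.Q)$. For $p\in\mathbb Z/3$, define
$$M_0^p=\ulcorner\bar o_p\urcorner,\qquad M_{n+1}^p=\ulcorner\mathit{run}\,M_n^{p+1}\oplus\mathit{run}\,M_n^{p+2}\urcorner,\qquad N_n=\mathit{run}\,M_n^0\oplus\bar o_3 .$$

The processes $\mathit{run}\,M_n^p$ are pairwise inequivalent. This is clear for level $n=0$. Suppose that it holds up to level $n$. A process of level at most $n$ reaches at most one class of level $n$, whereas one of level $n+1$ reaches two. So the new processes differ from the old ones. They differ from each other because $\mathit{run}\,M_{n+1}^p$ reaches exactly the level-$n$ classes with index other than $p$.

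If $N_n$ and $N_{n'}$ are equivalent, then matching the step to $\mathit{run}\,M_n^0$ gives $n\le n'$, and symmetrically. So the $N_n$ are pairwise inequivalent as well.

Let $\kappa=|\Sigma|$, and give the signals distinct weights $n_x\in[\kappa,2\kappa)$. Let $\Phi$ be the operation on triples of terms that takes $\tilde M_n$ to $\tilde M_{n+1}$ by the formula above. Abbreviate $\bar k\langle X_0\rangle.\bar k'\langle X_1,X_2\rangle$ by $\mathit{put}(\tilde X)$, and $k(X_0).k'(X_1,X_2)$ by $\mathit{get}(\tilde X)$. Define
$$
\begin{array}{rl}
\mathit{Log}_n=\nu t\,k\,k'.\big(&\bar t\mid\mathit{put}(\tilde M_n)\mid\prod_{x\in\Sigma}\,!\,t.\bar x.\mathit{get}(\tilde X).(\bar t\mid\mathit{put}(\Phi^{n_x}\tilde X))\\
&\mid\ \mathit{get}(\tilde X).(\mathit{run}\,X_0\oplus\bar o_3)\ \mid\ \mathit{get}(\tilde X).\bar o_4\ \big)
\end{array}
$$
and $\mathit{Log}=\mathit{Log}_0$. Steps on $k'$ do not change equivalence classes, so we regard $\mathit{get}$ as atomic.

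A state of the whole system is *stopped* if one of the last two components has read the counter. It is then equivalent to what remains of that component. Otherwise it has a counter value $n$, and it is either *idle* or *busy* with a signal $x$, according to whether $\bar t$ is available.

States that are not stopped can reach the barb $\bar o_4$. Once $N_n$ has made its choice, it loses either $\bar o_3$ or all of $\bar o_0,\bar o_1,\bar o_2$. So a state is equivalent to $N_n$ only if it has stopped with value $n$ and has not yet made that choice. It follows that equivalent states can stop with the same set of values in this way.

For a stopped state, this set has at most one element. For any other state, its minimum is the current value $n$. If the state is busy, at most one element lies strictly between $n$ and $n+2\kappa$. If it is idle, at least two do, because $D$ always accepts every $x_j$. Hence a state equivalent to an idle state with value $n$ is itself idle with value $n$.

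Now relate derivatives $S,T$ of the two given processes when $S\mid\mathit{Log}_n$ and $T\mid\mathit{Log}_n$ are equivalent for some $n$. A $\tau$-step of $S$ must be answered by a run that ends idle with value $n$, so this run contains no signal. An input of $x$ by $S$ leads to an idle state with value $n+n_x$. Any two weights add up to at least $2\kappa$, so the answer contains exactly one signal, namely $x$. The relation is therefore contained in $\approx_\Sigma$. ∎

### 3.6 The characterisations

Given a finite list $r$ of names, choose the reserved names outside $r$ and put $U_r=\gamma\lfloor r\rfloor\mid D\mid\mathit{Log}$.

**Theorem 1 (Barbed equivalence).** For all closed processes $P,Q$ with free names in $r$, the following are equivalent:

1. $P\approx Q$;
2. $P\mid R\mathrel{\dot\approx}Q\mid R$ for every closed process $R$;
3. $P\mid U_r\mathrel{\dot\approx}Q\mid U_r$;
4. $P\mid\lfloor r\rfloor\sim Q\mid\lfloor r\rfloor$.

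*Proof.* The implications (1)⇒(2)⇒(3) are immediate. Lemma 6 and Proposition 2 give (3)⇒(4). Proposition 1, with the empty plan, gives (4)⇒(1). ∎

**Theorem 2 (Barbed congruence).** For all closed processes $P,Q$ with free names in $r$, the following are equivalent, where $C$ ranges over closing one-hole contexts and may capture names:

1. $C[P]\mathrel{\dot\approx}C[Q]$ for every $C$;
2. $C[P]\approx C[Q]$ for every $C$;
3. for every enumeration $a_1,\dots,a_n$ of $r$,
$$\lfloor(a_1)\cdots(a_n)\ulcorner P\urcorner;\varepsilon\rfloor_\varepsilon\ \sim\ \lfloor(a_1)\cdots(a_n)\ulcorner Q\urcorner;\varepsilon\rfloor_\varepsilon .$$

*Proof.* Theorem 1 gives (1)⇔(2). For (1)⇒(3), translate the left agent and put it in parallel with $D\mid\mathit{Log}$. The result is $C[P]$ for a one-hole context $C$ that does not depend on $P$. Now apply Lemma 6 and Proposition 2.

For (3)⇒(1), fix $C$. Enumerate first the names of $r$ that $C$ does not capture, and then the captured names $a_k,\dots,a_n$, from the outermost binder to the innermost.

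Extend scripts with a parameter $H$ that stands for an abstraction $(a_k)\cdots(a_n)M$. It occurs as $\mathit{run}(H\,a_k\dots a_n)$, under binders for these names, and this subprocess denotes $\mathit{run}\,M$. These binders do not count as vacuous. At the binder $\nu a_k$, the plan brings $H$ to the front of the first list. It then uses $\mathsf{open}$ if $a_k$ also occurs outside the arguments of $H$, and $\mathsf{hide}$ otherwise. The new agent has a parameter standing for $H\,a_k$, which is an ordinary term variable once no argument remains. Denotation still preserves free names and commutes with substitution, so the proofs of Lemma 1 and Proposition 1 apply unchanged.

The initial agent now performs $\mathsf{open}$ for $a_1,\dots,a_{k-1}$ and $\mathsf{new}$ for the other free names of $C$, rearranging as needed. It then splits into a root holding all these names and an agent with the script for $C[\mathit{run}(H\,a_k\dots a_n)]$. No $\tau$-step is possible meanwhile, so the other side does the same.

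Proposition 1 gives $C[\mathit{run}\ulcorner P\urcorner]\approx C[\mathit{run}\ulcorner Q\urcorner]$. Lemma 2 then gives $C[P]\mathrel{\dot\approx}C[Q]$. ∎

## 4 Examples

We first recall the bisimulations of [7]. They are sets of tuples $(r,\mathcal E,P,Q)$, where $r$ is a set of known names and $\mathcal E$ is a relation on terms. They satisfy the following clauses, and the converses of the first three.

1. A $\tau$-step of $P$ is matched weakly by $Q$.
2. An input of $M$ on $a\in r$ is matched weakly by an input of $N$, for every pair $(M,N)$ in the context closure of $\mathcal E$ over $r$.
3. An output of $M$ on $a\in r$ is matched weakly by an output of some $N$, and $(M,N)$ is added to $\mathcal E$. On each side, extruded names are fresh for $r$ and for that side of $\mathcal E$.
4. For $(\ulcorner P_1\urcorner,\ulcorner Q_1\urcorner)\in\mathcal E$ and $a\in r$, the processes $P\mid a[P_1]$ and $Q\mid a[Q_1]$ are related.
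5. Any fresh name may be added to $r$.

Theorem 1 of [7] derives $P\approx Q$ from such a bisimulation, possibly up to context, that contains $(\mathit{fn}(P,Q),\emptyset,P,Q)$ and has simple environments.

In both examples, $T_x=\bar x\mid x.x.\bar o$ and $K_d=\nu z.z.(\bar d\mid\bar q)$. One copy of $T_x$ cannot reach $\bar o$, but two copies with the same $x$ can. The process $K_d$ is inert and serves only to mention $d$ and $q$.

**Example 1 (Simplicity cannot be dropped).** Let
$$
\begin{array}{ll}
P=\nu l\,q.\,\bar a\langle\ulcorner P_0\urcorner\rangle.\bar l,\qquad&P_0=\nu d.\bar a\langle\ulcorner K_d\urcorner\rangle.l.T_d,\\
Q=\nu l\,q.\,\bar a\langle\ulcorner Q_0\urcorner\rangle.\bar l,&Q_0=\nu d.\bar a\langle\ulcorner K_d\urcorner\rangle.l.T_q .
\end{array}
$$
Then $(\{a,o\},\emptyset,P,Q)$ belongs to an environmental bisimulation of [7], but $P\not\approx Q$.

*Proof.* Call $(P_0,Q_0)$, $(0,0)$, $(K_d,K_d)$ and $(l.T_d,l.T_q)$ *early pairs*. For a fixed name $d^*$, call $(V,V\{q/d^*\})$ a *late pair* if $V$ is a derivative of $T_{d^*}$. Take the tuples $(r,\emptyset,P,Q)$ with $r\supseteq\{a,o\}$, together with all tuples, up to $\equiv$, of the form
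$$\Big(r,\ \mathcal E,\ \Lambda\mid\prod_ia_i[P_i],\ \Lambda\mid\prod_ia_i[Q_i]\Big)$$
that satisfy these conditions.

- The set $r$ contains $a$, $o$ and the $a_i$, but not $l$, $q$ or any of the names $d$ in use.
- Either $\Lambda=\bar l$, and the $(P_i,Q_i)$ and the quoted pairs in the finite relation $\mathcal E$ are early; or $\Lambda=0$, and they are early or late for a single $d^*$.
- $\mathcal E$ contains $(\ulcorner P_0\urcorner,\ulcorner Q_0\urcorner)$, and contains $(\ulcorner K_d\urcorner,\ulcorner K_d\urcorner)$ for each $d$ in use.

By the last condition, the same names are fresh on both sides. There are no inputs on known names, so clause 2 is vacuous and no internal passivation occurs.

The outputs on known names are the initial one, those of $P_0$ and $Q_0$, those on $o$, and passivations. Each is matched by the corresponding output and adds an allowed pair to $\mathcal E$. The internal steps are the single communication on $l$, which fixes $d^*$, and the communications on $d^*$, which correspond exactly to those on $q$. Clauses 4 and 5 are immediate. So this set is an environmental bisimulation.

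Now let $R=a(X).\big(b[\mathit{run}\,X\mid a.0]\mid b(Y).(\mathit{run}\,Y\mid\mathit{run}\,Y)\big)$. In $Q\mid R$, the process $Q_0$ can send its message to $a.0$, take the lock $l$, and then be duplicated. The two copies of $T_q$ reach the barb $\bar o$.

In $P\mid R$, until $b$ is passivated, the only receiver for $\ulcorner K_d\urcorner$ is inside $b$. So $\nu d$ is still inside $b$ when the only duplication takes place, and the two copies have different names $d$. Each of these names carries at most one message, so $\bar o$ is never reached. ∎

This confirms the conjecture in Remark 1 of [7] that the clauses have to change. If the name is instead published on a private channel whose receiver is at top level, the corresponding processes are equivalent. Their outputs are still not simple.

**Example 2.** Let $P_1$ and $Q_1$ be $P_0$ and $Q_0$ with the output on $a$ replaced by an output on $p$. Then
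$$\nu l\,p\,q.\,\bar a\langle\ulcorner P_1\urcorner\rangle.(\bar l\mid\ !p.0)\ \approx\ \nu l\,p\,q.\,\bar a\langle\ulcorner Q_1\urcorner\rangle.(\bar l\mid\ !p.0).$$

*Proof.* Relate these two processes in parallel with any common configuration. Also relate
$$\nu l\,p\,q\,\tilde d.(\Lambda\mid\ !p.0\mid C[\tilde P])\qquad\text{and}\qquad\nu l\,p\,q\,\tilde d.(\Lambda\mid\ !p.0\mid C[\tilde Q]).$$
Here $\Lambda$ is $\bar l$ or $0$, and $C$ is a configuration with process holes that does not mention $l,p,q,\tilde d$ and does not bind $o$. Each pair of holes is filled with $(P_1,Q_1)$, with $(l.T_d,l.T_q)$ for some $d\in\tilde d$, or, if $\Lambda=0$, with a late pair for a single $d^*\in\tilde d$.

Moves act on the common part only. Its internal steps may copy, move or erase holes. They extrude the same restrictions on both sides, since $C$ binds no free name of the processes in the holes.

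The initial output leads from the first kind of pair to the second. A message on $p$ extrudes its $\nu d$ from all locations and adds $d$ to $\tilde d$. Steps on $l$, $d^*$ and $o$ are matched by steps on $l$, $q$ and $o$. The symmetric closure of the relation is therefore a located bisimulation, and Theorem 1 applies. ∎

## 5 Discussion and future work

Theorem 1 removes the condition on environments and adds completeness, at the price of a different game. Example 1 shows that some change was unavoidable. There is no conflict with the negative results of [5], which concern restricted classes of test processes. The process $U_r$ has infinite behaviour and runs the terms it receives.

The implementation of agents is used only in the completeness proof, and a user of the method works with Definition 1 alone. Candidate relations must nevertheless describe the locations and prefixes that the observer builds, as $C$ does in Example 2. We have not developed an up-to context technique for located bisimulations, and for simple environments the method of [7] may give shorter proofs.

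Our results concern weak equivalences, in the calculus with explicit quotation and $\mathit{run}$. The implementation of agents takes internal steps, so it says nothing about strong equivalences. It also relies on locations being transparent. Whether a single test exists for calculi whose locations restrict communication is left open.
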